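\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}

\title[A short proof of time-trace observability]{A Short Proof of Hausdorff
Type Time-Trace Observability for the Airy Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Z.~Li proved that the Airy equation on the line is observable in every positive
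time through its time traces on a Hausdorff-thick set. We give an elementary
proof of this theorem, admissibility included, from Plancherel's identity and
Lagrange interpolation. All frequencies are treated at once, and the constant is
explicit. Two short complements show that any sequence of points with bounded
gaps suffices on the line, and recover Li's criterion for point observability
on the torus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Airy equation
\begin{equation}\label{airy}
 \partial_tu+\partial_x^3u=0\quad\text{in }(0,T)\times\Omega,
 \qquad u|_{t=0}=u_0\in L^2(\Omega),
\end{equation}
on $\Omega=\R$ or $\Omega=\T=\R/2\pi\Z$. Li \cite{Li} studied two questions
about it.

\emph{Problem 1.} On $\R$, can $\|u_0\|_2$ be recovered from the values of $u$
on a set of Lebesgue measure zero?

\emph{Problem 2.} On $\T$, possibly with a potential, when do finitely many
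points suffice?

Problem 1 is our main subject. For the heat equation on $\R^d$, observability in
the usual $L^2$ sense holds exactly for thick sets, by Egidi--Veseli\'c \cite{EV}
and Wang--Wang--Zhang--Zhang \cite{WWZZ}. For the Schr\"odinger equation on the
line, see Huang--Wang--Wang \cite{HWW} and, in arbitrarily short time,
Su--Sun--Yuan \cite{SSY}. Burq--Moyano \cite{BM} observed heat equations from
null sets of positive Hausdorff content. Li obtained a dispersive counterpart
for the following class of sets.

\begin{definition}[\cite{Li}]
A set $E\subset\R$ is \emph{Hausdorff-thick} if there are $s\in(0,1]$ and
$R,m>0$ such that
\begin{equation}\label{thick}
 \mathcal H^s_\infty(E_j)\ge m\quad\text{for all }j\in\Z,
 \qquad E_j:=E\cap[3Rj,3Rj+R].
\end{equation}
Here $\mathcal H^s_\infty(A)$ is the infimum of $\sum_q|J_q|^s$ over all
countable covers of $A$ by intervals $J_q$.
\end{definition}

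\subsection{Main results on the real line}

Write $S(t)=e^{-t\partial_x^3}$. For Schwartz $u_0$, let $\Tr_xS(\cdot)u_0$ be
the function $t\mapsto(S(t)u_0)(x)$. We will see that this defines a bounded map
$L^2(\R)\to L^2(0,T)$, given by classical point values when $u_0\in H^1(\R)$.
Put
\[
 \OO_{E,T}(u_0)=\sum_{j\in\Z}\sup_{x\in E_j}\|\Tr_xS(\cdot)u_0\|_{L^2(0,T)}^2 .
\]
Our purpose is to give a simple proof of the following theorem. Apart from the
explicit constant, it is \cite[Theorem 1.2]{Li}.

\begin{theorem}\label{main}
Assume \eqref{thick} and let $T>0$. There are constants $C=C_{T,R,m,s}$ and
$C'=C'_{T,R}$ such that every $u_0\in L^2(\R)$ satisfies
\begin{align}
 \|u_0\|_2^2&\le C\,\OO_{E,T}(u_0),\label{obs}\\
 \OO_{E,T}(u_0)&\le C'\|u_0\|_2^2.\label{adm}
\end{align}
One may take
\begin{equation}\label{const}
 C=\frac{4n^3\ell}{T}\Bigl(\frac\ell\delta\Bigr)^{2n-2},\qquad
 \ell=3R,\quad n=3\Bigl\lceil9\sqrt{\ell^3/T}\,\Bigr\rceil,\quad
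 \delta=\frac12\Bigl(\frac mn\Bigr)^{1/s}.
\end{equation}
\end{theorem}

For $T\le1/2$, the constant \eqref{const} is at most
$\exp(BT^{-1/2}\log(1/T))$ with $B=B_{R,m,s}$. This improves the bound
$B\exp(B/T)$ of \cite[Remark 1.4]{Li}. If no explicit constant is wanted, one
point in each block is enough.

\begin{proposition}\label{points}
Let $\ell,T>0$. There is $C=C_{\ell,T}$ such that, for every choice of points
$x_j\in[j\ell,(j+1)\ell]$ and every $u_0\in L^2(\R)$,
\[
 C^{-1}\|u_0\|_2^2\le\sum_{j\in\Z}\|\Tr_{x_j}S(\cdot)u_0\|_{L^2(0,T)}^2
 \le C\|u_0\|_2^2 .
\]
\end{proposition}

Taking $x_j=y+j\ell$ and integrating in $y$ against a finite nonzero measure on
$[0,\ell)$ gives the result on periodic sets in \cite[Proposition 1.3]{Li}.

\subsection{Main results on the torus}

For $p\in L^\infty(\T;\R)$, let $L_p=\partial_x^3+p$ with domain $H^3(\T)$, and
let $U_p(t)=e^{-tL_p}$. The traces $\Tr_aU_p(\cdot)v_0$ are again the bounded
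extensions of point values. Let $X_0$ be the span of those eigenfunctions of
$L_p$ that have a zero on $\T$. Put $\mathcal A=L_p|_{X_0}$ and
$C_Fy=(y(a))_{a\in F}$.

\begin{theorem}\label{torus}
The dimension $d$ of $X_0$ is finite. For $T>0$ and a finite nonempty set
$F\subset\T$, the following are equivalent.
\begin{enumerate}
\item[(i)] There is $C$ such that
$\|v_0\|_2^2\le C\sum_{a\in F}\|\Tr_aU_p(\cdot)v_0\|^2_{L^2(0,T)}$ for all
$v_0\in L^2(\T)$.
\item[(ii)] No eigenfunction of $L_p$ vanishes on all of $F$.
\item[(iii)] The map $X_0\ni y\mapsto(C_F\mathcal A^qy)_{0\le q<d}$ is
injective, that is, it has rank $d$.
\end{enumerate}
Every subset of $\T$ with an accumulation point contains such a set $F$.
\end{theorem}

This gives \cite[Theorem 1.10]{Li}. It also gives \cite[Corollary 1.14]{Li},
without the smoothness of $p$ assumed there.

\subsection{Main ideas}

The only earlier proof of Theorem \ref{main} that we know occupies Sections 2--7
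and Appendix B of \cite{Li}. It treats admissibility and high frequencies by
Miller's resolvent criteria \cite{M12}. It treats low frequencies by a spectral
inequality, which rests on propagation of smallness for holomorphic functions
and on the good and bad intervals of Kovrijkine \cite{K}. Gevrey filters in time
then separate the two frequency ranges within the observation.

We need none of these tools. Multiply $u$ by a cutoff $\psi(t)$ and take the
Fourier transform in time. At time frequency $\lambda$, the result has spatial
frequencies concentrated near the real cube root $\lambda^{1/3}$. The
concentration is uniform in $\lambda$, also near $\lambda=0$, because
\begin{equation}\label{cubic}
 |a-b|^3\le4|a^3-b^3|,\qquad a,b\in\R .
\end{equation}
This inequality follows from $4(a^2+ab+b^2)=(a-b)^2+3(a+b)^2$. Now remove the
oscillation $e^{i\lambda^{1/3}x}$. No absolute value changes, but three
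$x$-derivatives of the resulting function $w$ cost only one derivative of
$\psi$, and no regularity of $u_0$.

The separate ingredients are classical. The Fourier transform of a solution cut
off in time is the device by which Burq--Zworski \cite{BZ} and Miller \cite{M05}
pass from resolvent estimates to observability. Bounds by samples and one high
derivative are known as sampling inequalities \cite{RSZ}; for polynomial
interpolation in uniqueness and uncertainty estimates, see \cite{NSV,FUP}.
Adapting a cutoff to the number of derivatives taken is an idea of Ehrenpreis;
see \cite[Chapter 1]{H} for such cutoffs. Our contribution is to combine these
ingredients through $w$ and \eqref{cubic}.

As for the complements, Proposition \ref{points} is close in spirit to the
theorem of Green--Kleinhenz \cite{GK} that decaying resolvent estimates give
observability in arbitrary time. Its proof uses a limit measure, as is customary
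in control theory. Theorem \ref{torus} uses the compactness--uniqueness argument
of Bardos--Lebeau--Rauch \cite{BLR}; see also \cite{DO}.

\subsection{Proof strategy}

With $\psi$ proportional to $\sin^k(\pi t/T)$ on $[0,T]$, we obtain
\[
 \|w\|_2=\|u_0\|_2,\qquad \|\partial_x^{3k}w\|_2\le(4\pi k/T)^k\|u_0\|_2 .
\]
We then interpolate $w$ at $3k$ points of each $E_j$. The remainder carries the
factor $\ell^{3k}/(3k-1)!$, so it can be absorbed when $k$ is large.

\subsection{Organization and notation}

Sections \ref{pre} and \ref{proof} contain the whole proof of Theorem
\ref{main}. The complements are proved in Sections \ref{related} and \ref{tor}.
We write $\|\cdot\|_2$ for the $L^2$ norm in all variables, and use the
conventions
\[
 \widehat f(\xi)=\frac1{\sqrt{2\pi}}\int_\R e^{-ix\xi}f(x)\,dx,\qquad
 S(t)f(x)=\frac1{\sqrt{2\pi}}\int_\R e^{i(x\xi+t\xi^3)}\widehat f(\xi)\,d\xi .
\]

\section{Preliminaries}\label{pre}

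\subsection{An interpolation inequality}

\begin{lemma}\label{interp}
Let $I$ be a compact interval of length $\ell$, let $n\ge1$, and let
$x_1,\dots,x_n\in I$ have mutual distances at least $\delta>0$. Then every
$g\in C^n(I;\C)$ satisfies
\begin{equation}\label{sampling}
 \ell\sup_I|g|^2\le
 2n\ell\Bigl(\frac\ell\delta\Bigr)^{2n-2}\sum_{q=1}^n|g(x_q)|^2
 +2\Bigl(\frac{\ell^n}{(n-1)!}\Bigr)^2\int_I|g^{(n)}|^2 .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $g$ is real, since the inequalities for the real and
imaginary parts can be added. Let
\[
 P(x)=\sum_{q=1}^ng(x_q)\prod_{r\ne q}\frac{x-x_r}{x_q-x_r},\qquad h=g-P .
\]
The function $h$ vanishes at $x_1,\dots,x_n$, so $h^{(n-1)}$ has a zero in $I$
by Rolle's theorem. Since $h^{(n)}=g^{(n)}$, it follows that
$|h^{(n-1)}|\le\int_I|g^{(n)}|$ on $I$. For each $x\in I$, Lagrange's remainder
formula at the nodes $x_1,\dots,x_{n-1}$ provides $y\in I$ with
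\[
 h(x)=\frac{h^{(n-1)}(y)}{(n-1)!}\prod_{q<n}(x-x_q);
\]
when $n=1$, take $y=x$. Therefore
\[
 \sup_I|g|\le\Bigl(\frac\ell\delta\Bigr)^{n-1}\sum_{q=1}^n|g(x_q)|
 +\frac{\ell^{n-1}}{(n-1)!}\int_I|g^{(n)}| .
\]
Square this and apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The Fourier transform in time}

Let $f\in\mathcal S(\R)$ and $u(t)=S(t)f$. Let $\psi\in H^1(\R)$ be real and
compactly supported, with $\|\psi\|_2=1$. For $(\lambda,x)\in\R^2$, define
\begin{equation}\label{defw}
 w(\lambda,x)=\frac{e^{-i\lambda^{1/3}x}}{\sqrt{2\pi}}
 \int_\R e^{-i\lambda t}\psi(t)u(t,x)\,dt .
\end{equation}

\begin{lemma}\label{key}
The function $w$ is continuous, is smooth in $x$, and satisfies
\begin{equation}\label{iso}
 \int_\R|w(\lambda,x)|^2\,d\lambda=\int_\R\psi(t)^2|u(t,x)|^2\,dt
 \quad(x\in\R),\qquad \|w\|_2=\|f\|_2 .
\end{equation}
Moreover, for every $n\ge1$,
\begin{equation}\label{der}
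\begin{split}
 \|\partial_x^nw\|_2^2
 &=\iint\bigl|\xi-(\xi^3+\tau)^{1/3}\bigr|^{2n}
   |\widehat\psi(\tau)|^2|\widehat f(\xi)|^2\,d\tau\,d\xi\\
 &\le\|f\|_2^2\int_\R|4\tau|^{2n/3}|\widehat\psi(\tau)|^2\,d\tau .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The first identity in \eqref{iso} is Plancherel's identity in $t$. Integrating
it in $x$ gives the second, because $S(t)$ is unitary. Inserting the formula for
$S(t)f$ into \eqref{defw}, we get
\[
 w(\lambda,x)=\frac1{\sqrt{2\pi}}\int_\R
 e^{i(\xi-\lambda^{1/3})x}\,\widehat\psi(\lambda-\xi^3)\widehat f(\xi)\,d\xi .
\]
As $\widehat\psi$ is bounded and continuous, $w$ has the stated regularity and
we may differentiate under the integral. Plancherel's identity in $x$ and the
substitution $\lambda=\xi^3+\tau$ give the equality in \eqref{der}. The
inequality is \eqref{cubic} with $a=\xi$ and $b=(\xi^3+\tau)^{1/3}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

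Let $\ell$, $n$ and $\delta$ be as in \eqref{const}, and write $n=3k$. Put
$I_j=[j\ell,(j+1)\ell]$, so that $E_j\subset I_j$.

\medskip\noindent\textbf{Step 1: Admissibility.}
Take \eqref{sampling} with a single node, and average over the position of that
node. This gives
\[
 \ell\sup_{I_j}|g|^2\le2\int_{I_j}|g|^2+2\ell^2\int_{I_j}|g'|^2 .
\]
Let $f\in\mathcal S(\R)$. In \eqref{defw}, choose $\psi$ smooth and equal to a
constant $c>0$ on $[0,T]$. By Lemma \ref{key},
\begin{equation}\label{upper}
\begin{split}
 \sum_j\sup_{x\in I_j}\|\Tr_xS(\cdot)f\|_{L^2(0,T)}^2
 &\le\frac1{c^2}\int_\R\sum_j\sup_{x\in I_j}|w(\lambda,x)|^2\,d\lambda\\
 &\le\frac{2}{c^2\ell}\bigl(\|w\|_2^2+\ell^2\|\partial_xw\|_2^2\bigr)
 \le C'\|f\|_2^2 .
\end{split}
\end{equation}
In particular, each trace extends boundedly to $L^2(\R)$. On $H^1(\R)$ the
extension is classical, by the Sobolev embedding. The bound \eqref{upper} passes
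by density to $f\in L^2(\R)$ for any finitely many $j$ and any fixed points
$x_j\in I_j$. Taking suprema proves it in full, and \eqref{adm} follows.

Thus $\OO_{E,T}^{1/2}$ is a continuous seminorm on $L^2(\R)$, and it remains to
prove \eqref{obs} for $u_0=f\in\mathcal S(\R)$.

\medskip\noindent\textbf{Step 2: Choice of the nodes.}
Take a maximal subset of $E_j$ with mutual distances at least $\delta$, and let
$N$ be its cardinality. By maximality, $E_j$ is covered by $N$ intervals of
length $2\delta$. Hence $m\le N(2\delta)^s=Nm/n$, that is, $N\ge n$. Fix $n$ of
these points, $x_{j,1},\dots,x_{j,n}\in E_j$.

\medskip\noindent\textbf{Step 3: Choice of the cutoff.}
Now let $\psi$ be the multiple of $\mathbf 1_{[0,T]}(t)\sin^k(\pi t/T)$ with
$\|\psi\|_2=1$ and $\psi\ge0$. It vanishes to order $k$ at $0$ and $T$, so
$\psi\in H^k(\R)$. On $[0,T]$ it has the form
$\sum_{q=0}^ka_qe^{i\pi(2q-k)t/T}$. These exponentials are orthogonal in
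$L^2(0,T)$, so $T\sum_q|a_q|^2=1$, and
\[
 \psi^2\le\frac{k+1}T\le\frac nT,\qquad
 \|\psi^{(k)}\|_2\le\Bigl(\frac{\pi k}T\Bigr)^k .
\]
For the corresponding $w$, \eqref{der} yields
\begin{equation}\label{gain}
 \|\partial_x^{n}w\|_2\le4^k\|\psi^{(k)}\|_2\|f\|_2
 \le\Bigl(\frac{4\pi k}T\Bigr)^k\|f\|_2 ,
\end{equation}
and \eqref{iso} yields
\begin{equation}\label{samples}
 \sum_j\sum_{q=1}^n\int_\R|w(\lambda,x_{j,q})|^2\,d\lambda
 \le\frac{n^2}T\,\OO_{E,T}(f).
\end{equation}

\medskip\noindent\textbf{Step 4: Absorption.}
Apply \eqref{sampling} to $g=w(\lambda,\cdot)$ on $I_j$, with the nodes
$x_{j,q}$. Its left side is at least $\int_{I_j}|g|^2$. Sum over $j$, integrate
in $\lambda$, and use \eqref{gain} and \eqref{samples}. With $C$ as in
\eqref{const}, the result is
\[
 \|f\|_2^2=\|w\|_2^2\le\frac C2\,\OO_{E,T}(f)+2\varepsilon^2\|f\|_2^2,
 \qquad
 \varepsilon=\frac{\ell^{3k}}{(3k-1)!}\Bigl(\frac{4\pi k}T\Bigr)^k .
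\]
Since $(3k)!\ge(3k/e)^{3k}\ge k^{3k}$, $3k\le3^k$ and $k^2\ge81\ell^3/T$, we
have
\[
 \varepsilon\le\Bigl(\frac{12\pi\ell^3}{Tk^2}\Bigr)^k
 \le\Bigl(\frac{12\pi}{81}\Bigr)^k\le\frac12 .
\]
So $2\varepsilon^2\le1/2$, and \eqref{obs} follows. \qed

\section{A related result on the line}\label{related}

\begin{proof}[Proof of Proposition \ref{points}]
The upper bound is \eqref{upper}, so it suffices to prove the lower bound for
Schwartz data. Write $Q_T(f)=\sum_j\int_0^T|S(t)f(x_j)|^2\,dt$.

\medskip\noindent\textbf{Step 1: Two inequalities with remainders.}
Lemma \ref{interp} with one node gives
\[
 \|g\|_2^2\le2\ell\sum_j|g(x_j)|^2+2\ell^2\|g'\|_2^2 .
\]
First apply this to $g=e^{-irx}S(t)f$, where $r\in\R$, and average over
$t\in(0,T/2)$. Then apply it to $g=w(\lambda,\cdot)$, with a fixed
$\psi\in C_c^\infty(0,T/2)$, and integrate in $\lambda$ using Lemma \ref{key}.
We obtain
\begin{equation}\label{weak}
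 \int_\R a(\xi)|\widehat f(\xi)|^2\,d\xi\le C_{\ell,T}\,Q_{T/2}(f)
 \qquad\text{for }a=a_r\text{ and for }a=1-b,
\end{equation}
where
\[
 a_r(\xi)=1-2\ell^2(\xi-r)^2,\qquad
 b(\xi)=2\ell^2\int_\R\bigl|\xi-(\xi^3+\tau)^{1/3}\bigr|^2
 |\widehat\psi(\tau)|^2\,d\tau .
\]
By \eqref{cubic} and dominated convergence, $b$ lies in $C_0(\R)$, the space of
continuous functions vanishing at infinity.

\medskip\noindent\textbf{Step 2: A limit measure.}
Suppose that the lower bound fails. Then there are $f_\nu\in\mathcal S(\R)$ with
$\|f_\nu\|_2=1$ and $Q_T(f_\nu)\to0$, where the points $x_j$ may depend on
$\nu$. Along a subsequence, $|\widehat f_\nu|^2d\xi$ converges against $C_0(\R)$
to a finite positive measure $\mu$. By \eqref{weak} we have $\int b\,d\mu\ge1$,
so we can pick $r\in\supp\mu$.

For $\chi\in C_c^\infty(0,T/2)$, put $h(\xi)=\int\chi(t)e^{it\xi^3}dt$, a
Schwartz function. The function $g_\nu=\int\chi(t)S(t)f_\nu\,dt$ has Fourier
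transform $h\widehat f_\nu$. By Minkowski's inequality,
$Q_{T/2}(g_\nu)\le\|\chi\|_{L^1}^2Q_T(f_\nu)\to0$. Hence \eqref{weak} gives
$\int a|h|^2d\mu\le0$.

Fix $\chi=e^{-itr^3}\psi(t)^2$ and $d\sigma=|h|^2d\mu$. Then $h(r)=1$, so
$r\in\supp\sigma$. For a polynomial $P$, replacing $\chi$ by
$P(i\partial_t)\chi$ multiplies $h$ by $P(\xi^3)$. Therefore
\begin{equation}\label{poly}
 \int_\R a(\xi)|P(\xi^3)|^2\,d\sigma\le0
 \qquad\text{for }a=a_r\text{ and for }a=1-b .
\end{equation}

\medskip\noindent\textbf{Step 3: The contradiction.}
Choose $M>0$ with $b\le1/2$ outside $[-M,M]$. Taking $a=1-b$ and
$P(\xi^3)=(\xi/M)^{3q}$ in \eqref{poly}, we get
\[
 \int_{|\xi|>M}(\xi/M)^{6q}\,d\sigma\le2\|b\|_\infty\,\sigma(\R)
 \qquad\text{for all integers }q\ge1 .
\]
Thus $\supp\sigma\subset[-M,M]$. On this interval, polynomials in $\xi^3$
approximate $\max(a_r,0)$ uniformly, by the Weierstrass theorem. So \eqref{poly}
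with $a=a_r$ gives $\int\max(a_r,0)^3d\sigma\le0$. This is impossible, because
$a_r(r)=1$ and $r\in\supp\sigma$.
\end{proof}

\section{Point observability on the torus}\label{tor}

On $\T$ we remove the oscillation at the integer frequency nearest to
$\lambda^{1/3}$.

\begin{lemma}\label{circle}
There is an absolute constant $C_*$ such that, for $g\in H^3(\T)$, $a\in\T$ and
$\lambda\in\R$,
\[
 \Bigl|\|g\|_2-\sqrt{2\pi}\,|g(a)|\Bigr|
 \le\frac{C_*}{1+|\lambda|^{2/3}}\|g'''+i\lambda g\|_2 .
\]
\end{lemma}

\begin{proof}
Let $n$ be an integer nearest to $r=\lambda^{1/3}$, and put $h=e^{-inx}g$. The
left side is at most $\|h-h(a)\|_2\le2\pi\|h'\|_2$. An integer $q\ne n$
satisfies $|q-r|\ge1/2$, so that
\[
 q^2+qr+r^2\ge\tfrac14\max\{(q-r)^2,3r^2\}\ge\tfrac1{32}(1+r^2).
\]
Hence $|q-n|\le2|q-r|\le64|q^3-\lambda|/(1+r^2)$. Parseval's identity now gives
the required bound on $\|h'\|_2$.
\end{proof}

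\begin{proof}[Proof of Theorem \ref{torus}]
The operator $L_p$ is a bounded perturbation of the skew-adjoint operator
$\partial_x^3$. So $U_p$ is a $C_0$-group, and $L_p$ has compact resolvent.

\medskip\noindent\textbf{Step 1: Traces and a compact remainder.}
For $v(t)=U_p(t)v_0$ and a real nonzero $\psi\in C_c^\infty(\R)$, let
$g_\lambda$ be the Fourier transform in time of $\psi v$. By the equation,
$g_\lambda'''+i\lambda g_\lambda$ is the Fourier transform in time of
$(\psi'-p\psi)v$. Thus each map $v_0\mapsto g_\lambda$ is bounded from $L^2$ to
$H^3$, and
\[
 c\|v_0\|_2^2\le\int_\R\|g_\lambda\|_2^2\,d\lambda\le C\|v_0\|_2^2,\qquad
 \int_\R\|g_\lambda'''+i\lambda g_\lambda\|_2^2\,d\lambda\le C\|v_0\|_2^2 .
\]
For $v_0\in H^3$, Lemma \ref{circle} gives
\[
 \int_\R\psi(t)^2|v(t,a)|^2\,dt=\int_\R|g_\lambda(a)|^2\,d\lambda
 \le C\|v_0\|_2^2 .
\]
With $\psi=1$ on $[0,T]$, this shows that the traces extend boundedly to
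$L^2(\T)$, uniformly in $a$.

Let $\Gamma_Tv_0\in L^2(0,T)^F$ be the vector of traces on $F$. Now take $\psi$
supported in $(0,T)$, and bound $\|g_\lambda\|_2$ for $|\lambda|>M$ by Lemma
\ref{circle} at a point of $F$. The error $CM^{-4/3}\|v_0\|_2^2$ is absorbed for
large $M$. Hence, first on $H^3$ and then by density on $L^2$,
\begin{equation}\label{compact}
 \|v_0\|_2^2\le C\|\Gamma_Tv_0\|^2+C\int_{-M}^M\|g_\lambda\|_2^2\,d\lambda .
\end{equation}
The last term tends to zero along every weakly null sequence of data, by
Rellich's theorem and dominated convergence.

\medskip\noindent\textbf{Step 2: Equivalence of (i) and (ii).}
An eigenfunction vanishing on $F$ lies in $N_T:=\ker\Gamma_T$, so (i) implies
(ii). Suppose that (i) fails, and take a weakly convergent sequence of unit
vectors whose images under $\Gamma_T$ tend to zero. Its limit lies in $N_T$, and
is nonzero by \eqref{compact}. Also, \eqref{compact} at any time $t>0$ shows
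that $N_t$ contains no infinite orthonormal sequence.

The spaces $N_t$, $T/2\le t\le T$, are therefore nested, nonzero and finite
dimensional. So $N_{t_1}=N_{t_2}$ for some $t_1<t_2$ in this range. For
$0\le t\le t_2-t_1$ we have $U_p(t)N_{t_2}\subset N_{t_1}=N_{t_2}$, and hence
$N_{t_2}$ is invariant under the semigroup. Being finite dimensional, it lies in
the domain of $L_p$ and contains an eigenfunction. This eigenfunction vanishes
on $F$, so (ii) fails.

\medskip\noindent\textbf{Step 3: Equivalence of (ii) and (iii).}
Let $L_py=\mu y$, where $y\ne0$ has a zero. Pairing with $y$ gives
$|\operatorname{Re}\mu|\le\|p\|_\infty$. With $\lambda=-\operatorname{Im}\mu$ we
have $y'''+i\lambda y=(\operatorname{Re}\mu-p)y$, so Lemma \ref{circle} gives
$1+|\lambda|^{2/3}\le2C_*\|p\|_\infty$. These eigenvalues $\mu$ thus form a
bounded set, and $d<\infty$ by compactness of the resolvent.

By the Cayley--Hamilton theorem, the kernel of the map in (iii) is invariant
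under $\mathcal A$. If it is nonzero, it contains an eigenfunction, which
vanishes on $F$. Conversely, every eigenfunction vanishing on $F$ belongs to
$X_0$ and to this kernel.

\medskip\noindent\textbf{Step 4: Accumulation points.}
Let $E\subset\T$ accumulate at $a$. If a solution $y\in H^3\subset C^2$ of
$y'''=(\mu-p)y$ vanishes on $E$, then $y(a)=y'(a)=y''(a)=0$ by Taylor's formula,
and $y=0$ by Gronwall's inequality. Since $d<\infty$, there is a finite nonempty
$F\subset E$ such that the evaluations at points of $F$ and of $E$ span the same
subspace of $X_0^*$. An eigenfunction vanishing on $F$ would lie in $X_0$, and
would then vanish on $E$. So $F$ satisfies (ii).
\end{proof}

\end{document}
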